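\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Integer homology and torsion in non-uniform random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simplicial complex process generated by a non-uniform binomial random hypergraph. For arbitrary relative rates of the edge sizes, we prove that the reduced integer homology up to dimension $j$ vanishes exactly from the moment at which the last minimal obstruction disappears. This answers a question of Cooley, Del Giudice, Kang and Spr\"ussel and removes the regularity assumptions from their hitting time theorem. For $j\ge2$, the complex becomes homotopically $j$-connected at the same moment.

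In codimension one we also determine when torsion disappears. For $d\ge3$, the Linial--Meshulam complex $Y_d(n,p)$ has $2$-torsion from just above the critical density until $np=\frac{d-2}{5}\log n+\log\log n+O(1)$, and we identify the hitting time. For $d=2$, a supercritical complex is torsion-free with high probability if and only if $np\to\infty$. Thus the torsion conjecture of {\L}uczak and Peled fails in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Erd\H{o}s and R\'enyi~\cite{ER} located the threshold for connectedness of a random graph, and Bollob\'as and Thomason~\cite{BT} showed that the last obstruction is an isolated vertex. A higher-dimensional theory began with the complex $Y_d(n,p)$, which has a complete $(d-1)$-skeleton on $n$ vertices and contains each $d$-simplex independently with probability $p$. Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW} proved that its $(d-1)$-th cohomology over a fixed finite group vanishes at $np\sim d\log n$.

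Integer coefficients are harder, since torsion of an order growing with $n$ must be excluded. Hoffman, Kahle and Paquette~\cite{HKP} found the threshold up to a constant factor. The hitting time was determined by {\L}uczak and Peled~\cite{LuP} for $d=2$ and by Newman and Paquette~\cite{NP} for all $d$. The latter also showed that $H_{d-1}(Y_d(n,p);\ZZ)$ is free when $np=a\log n$ with $a>d-\frac12$.

Much more was expected to be true. Linial and Peled~\cite{LP} established a phase transition in the real homology of $Y_d(n,c/n)$ at an explicit constant $c_d^*$, where $c_2^*\approx2.754$ and $c_3^*\approx3.907$. Experiments show a short burst of torsion near this point~\cite{KLNP}. {\L}uczak and Peled~\cite{LuP} conjectured that with high probability there is no torsion whenever $|np-c_d^*|$ is bounded away from $0$. The case $np\to\infty$ was singled out by Newman~\cite{N}.

Cooley, Del Giudice, Kang and Spr\"ussel~\cite{CDKS}, extending their work~\cite{CDKS0}, considered the complex generated by a random hypergraph with edges of several sizes. They proved a hitting time theorem for the vanishing of all reduced cohomology groups up to dimension $j$ over an abelian group $R$. The edge probabilities are required to follow a \emph{$j$-critical direction}, which prescribes their asymptotic form; an appendix explains why such directions are representative. They asked whether the theorem holds for integer homology~\cite[Section~10.4]{CDKS}.

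The theorem of~\cite{CDKS} is stated for every $R$, and the choice $R=\QQ/\ZZ$ would formally settle this question for $j$-critical directions. However, the union bound in~\cite[Section~8]{CDKS} counts supports of cocycles, whereas the simplices that a cocycle forbids also depend on its values. Counting the values on a support of size $s$ costs a factor $|R|^s$. This is harmless for fixed finite $R$, but infinite $R$ needs a further argument.

In this paper we prove the integer hitting time theorem for every direction. In codimension one we then follow the torsion through the supercritical range, which disproves the conjecture of {\L}uczak and Peled and yields the correct threshold.

\subsection{Model}
Fix integers $d\ge2$ and $1\le j\le d-1$. Homology has integer coefficients unless stated otherwise, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

A \emph{direction} is a vector $(\bar p_1,\dots,\bar p_d)$ of non-negative reals, depending arbitrarily on $n$, such that $\bar p_k>0$ for some $k>j$. For $1\le k\le d$, every $(k+1)$-subset of $[n]$ receives an independent \emph{birth time}, uniform on $[0,1/\bar p_k]$, or infinite if $\bar p_k=0$. From that time on it is an \emph{edge}. Thus it is an edge at time $\tau$ with probability $p_k(\tau):=\min\{\tau\bar p_k,1\}$. The complex $\cG_\tau$ consists of all vertices and all non-empty subsets of edges at time $\tau$.

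Multiplying the direction by a scalar only changes the unit of time, so we assume that
\begin{equation}\label{eq:norm}
\sum_{k=j+1}^d\binom{n-j-1}{k-j}\bar p_k=1 .
\end{equation}
For $\tau\le n/2$, the time $\tau$ is then the expected number of edges properly containing a given $(j+1)$-set. If $j=d-1$ and $\bar p_{d-1}=1$, then $\cG_\tau$ is distributed as $Y_d(n,\frac{\tau}{n-d})$ for $1\le\tau\le n-d$.

\subsection{Main results}
We use the minimal obstructions of~\cite{CDKS}.

\begin{definition}
Let $j\le k\le d$, let $K$ be a $k$-simplex and let $C$ be a $j$-subset of $K$. The sets $C\cup\{v\}$ with $v\in K\setminus C$ are the \emph{petals} of $(K,C)$. The pair is a \emph{copy of $M_{j,k}$}, or simply a \emph{copy}, if every simplex containing a petal is a subset of $K$. For $k=j$ we require $C$ to consist of the $j$ smallest vertices of $K$.
\end{definition}

Let $X(\tau)$ be the total number of copies in $\cG_\tau$, and set
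\[
\tau_j^*:=\sup\{\tau: X(\tau)>0\}.
\]
(In~\cite{CDKS} a copy must also come with a shell through one of its petals. By Lemmas~\ref{lem:cone} and~\ref{lem:hitting}, whp this defines the same time.) With $N_j:=\binom n{j+1}$ and $N_k:=\binom n{k+1}\binom{k+1}j$ for $k>j$, the mean of $X(\tau)$ is approximately
\[
\mu(\tau):=\sum_{k=j}^dN_k\,p_k(\tau)\,e^{-(k-j+1)\tau}.
\]
We have $\mu(1)=\Theta(n^{j+1})$ by~\eqref{eq:norm}, and
\begin{equation}\label{eq:mu}
e^{-(d-j+1)(t-r)}\le\frac{\mu(t)}{\mu(r)}\le\frac tr\,e^{-(t-r)}\qquad(1\le r\le t).
\end{equation}
Hence there is a unique $\tau_0\ge1$ with $\mu(\tau_0)=1$, and
\begin{equation}\label{eq:tau0}
\frac{j+1}{d-j+1}\log n-O(1)\le\tau_0\le(j+1+o(1))\log n .
\end{equation}

\begin{thm}[Hitting time]\label{thm:main}
For every direction and every function $\omega=\omega(n)\to\infty$, whp the following hold.
\begin{enumerate}
\item\label{main:a} $|\tau_j^*-\tau_0|\le\omega$.
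\item\label{main:b} For every $\tau<\tau_j^*$, one of the groups $\tilde H_0(\cG_\tau),\dots,\tilde H_j(\cG_\tau)$ is infinite.
\item\label{main:c} For every $\tau\ge\tau_j^*$, all of these groups vanish. If $j\ge2$, then so do the homotopy groups $\pi_1(\cG_\tau),\dots,\pi_j(\cG_\tau)$.
\end{enumerate}
\end{thm}

By the universal coefficient theorem, $\tau_j^*$ is therefore whp the hitting time for cohomological $j$-connectedness over all non-trivial abelian groups simultaneously. The statement about homotopy is false for $j=1$, by~\cite{BHK}.

Our second theorem identifies $H_j(\cG_\tau)$ on an interval that begins a constant factor before the threshold.

\begin{thm}[Rank]\label{thm:rank}
Fix $\eta>\frac{d-j+1}{d-j+2}$. For every direction, whp
\[
H_j(\cG_\tau)\cong\ZZ^{X(\tau)}\qquad\text{for all }\tau\ge\eta\tau_0 .
\]
If $\tau=\tau(n)\ge1$ satisfies $\mu(\tau)\to\lambda\in(0,\infty)$, then $X(\tau)$ converges in distribution to $\mathrm{Po}(\lambda)$.
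\end{thm}

It remains to ask how early the group becomes free. For $j=d-1$ the answer is governed by a different obstruction, an iterated cone over the five-vertex M\"obius band.

\begin{definition}\label{def:band}
A \emph{band} consists of a $(d-2)$-set $Q\subset[n]$ and a $5$-cycle $v_1\dots v_5$ on vertices outside $Q$. With indices modulo $5$, its \emph{inner faces} are the sets $Q\cup\{v_i,v_{i+1}\}$ and its \emph{cells} are the sets $Q\cup\{v_{i-1},v_i,v_{i+1}\}$. The remaining $d$-subsets of cells are \emph{outer faces}. The band is \emph{bare} at time $\tau$ if its five cells are edges and no other edge contains an inner face.
\end{definition}

Let $B(\tau)$ be the number of bare bands, and set $\tau^\dagger:=\sup\{\tau:B(\tau)>0\}$.

\begin{thm}[Torsion]\label{thm:torsion}
Let $j=d-1$. Fix $c>c_d^*$ and $\kappa>\frac{d-2}6$, and take any direction.
\begin{enumerate}
\item\label{tor:a} If $d\ge3$, then whp $H_{d-1}(\cG_\tau)$ has an element of order $2$ for every $\tau\in[c,\tau^\dagger)$ and is torsion-free for every $\tau\ge\tau^\dagger$.
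\item\label{tor:b} If $d\ge3$, then whp the torsion subgroup of $H_{d-1}(\cG_\tau)$ is isomorphic to $(\ZZ/2\ZZ)^{B(\tau)}$ for all $\tau\ge\kappa\log n$. For fixed $\xi\in\mathbb R$ and
\[
\tau=\frac{d-2}5\log n+\log\log n+\xi,
\]
the variable $B(\tau)$ converges in distribution to a Poisson variable with mean
\[
\frac{1}{10\,(d-2)!}\Big(\frac{d-2}5\Big)^5e^{-5\xi}.
\]
\item\label{tor:c} If $d=2$, then the probability that $H_1(\cG_c)$ has an element of order $2$ is bounded away from $0$. For every $\omega\to\infty$, whp $H_1(\cG_\tau)$ is torsion-free for all $\tau\ge\omega$.
\end{enumerate}
\end{thm}

In particular, the conjecture of {\L}uczak and Peled fails for $Y_d(n,c/n)$ for every $d\ge2$ and every $c>c_d^*$.

\subsection{Proof techniques}
Cocycles with values in $\QQ/\ZZ$ detect every non-zero integer homology class. Our main tool (Lemma~\ref{lem:key}) bounds the probability that an indecomposable cocycle has a support of size $s$. Such a cocycle has a certificate made of at most $2s$ edges and one of $e^{O(s)}$ cochains, so the coefficient group causes no loss. The bound is effective as soon as $\tau$ exceeds a constant. It combines the expansion inequality of~\cite{MW} with the connectedness of minimal supports used in~\cite{CDKS}. Ranks and Hadamard's inequality were used to control torsion in~\cite{HKP,NP}.

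For Theorem~\ref{thm:torsion}, we show that torsion forces an orientation-reversing circuit of simplices inside the support of a cocycle, and that bands are the cheapest such circuits. The relation between torsion, total unimodularity and M\"obius subcomplexes appears in work of Dey, Hirani and Krishnamoorthy~\cite{DHK}. For $d=2$, the cocycle of a band is the pentagon with which M\'esz\'aros~\cite{Me} found $2$-torsion in determinantal hypertrees; see also~\cite{Me2,Ju} for small cocycles in that model. In our setting the homology has a large free part, so we must also prove that a band produces a class of finite order. For this we use the giant shadow of Linial and Peled~\cite{LP}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects notation and standard estimates, which are proved in Appendix~\ref{app}. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:rank} from three lemmas, whose proofs occupy Sections~\ref{sec:hitting}--\ref{sec:super}. Theorem~\ref{thm:torsion} is proved in Section~\ref{sec:torsion}, and Section~\ref{sec:remarks} describes what remains open.

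\section{Preliminaries}\label{sec:prelim}
We always assume that $n$ is large. Implicit constants never depend on the direction. Put
\[
A:=2^{d+1},\qquad\beta:=\frac1{2(j+2)A},\qquad
\tau^-:=\frac{\log n}{2d},\qquad\tau^+:=\Big\lceil\frac{(j+2)\log n}\beta\Big\rceil .
\]

\subsection{Weights and probability estimates}
A set $K\subseteq[n]$ of size $k+1$ is \emph{large} if $j<k\le d$. Its \emph{weight} is $w(K):=\bar p_k$, and a family $\cT$ of large sets has weight $w(\cT):=\prod_{K\in\cT}w(K)$. By~\eqref{eq:norm}, the weights of the large sets containing a given $(j+1)$-set sum to $1$, and each weight is $O(1/n)$.

\begin{lem}\label{lem:avoid}
Let $S$ be a family of $(j+1)$-sets and $\mathcal E$ a family of large sets, both of bounded size, and let $t=O(\log n)$. With probability $(1+o(1))e^{-|S|t}$, no large set outside $\mathcal E$ that contains a member of $S$ is born by time $t$.
\end{lem}

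Two sets are \emph{adjacent} if they share at least $j+1$ vertices, and a family is \emph{connected} if it is connected under this relation. A family $\cU$ is \emph{attached} to a family $\cA$ if every component of $\cA\cup\cU$ contains a member of $\cA$.

\begin{lem}\label{lem:attach}
Let $\cA$ consist of $a$ sets of size at most $d+1$. The sum of $w(\cU)$ over all families $\cU$ of $m$ large sets that are disjoint from $\cA$ and attached to $\cA$ is at most $2^a(4A)^m$.
\end{lem}

A $(j+1)$-set is \emph{private} to a family $\cT$ of large edges if it lies in a member of $\cT$ and in no large edge outside $\cT$.

\begin{lem}\label{lem:private}
Fix $L,m\ge1$. Let $\mathfrak A$ be a collection of non-empty families of large sets whose weights sum to $W$, and let $1\le t\le\tau^+$. The probability that at some time in $[t,t+1]$ there is a connected family of at most $L$ large edges which contains a member of $\mathfrak A$ and has at least $m$ private sets is $O(Wt^Le^{-mt})$.
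\end{lem}

\begin{lem}\label{lem:cone}
For every constant $h$, whp the following hold.
\begin{enumerate}
\item\label{cone:a} For every set $V$ of at most $d+3$ vertices there is a vertex $u\notin V$ such that, for each $j$-subset $\rho$ of $V$, the set $\rho\cup\{u\}$ lies in more than $h$ large edges at time $\tau^-$.
\item\label{cone:b} At time $\tau^+$, every $(j+1)$-set lies in more than $h$ large edges.
\end{enumerate}
\end{lem}

A petal of a copy lies in at most $A$ edges, and an inner face of a bare band lies in two. So whp there are no copies from time $\tau^+$ on, and for $j=d-1$ no bare bands either.

\begin{lem}\label{lem:moments}
Let $0\le r\le t=O(\log n)$. Let $Z$ be the number of copies that exist throughout $[r,t]$ or, for $j=d-1$, the number of bands that are bare throughout $[r,t]$. Put
\[
\lambda:=\sum_{k=j}^dN_k\,p_k(r)\,e^{-(k-j+1)t}\qquad\text{or}\qquad
\lambda:=\frac{n^{d-2}r^5e^{-5t}}{10\,(d-2)!},
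\]
respectively. Then $\EE Z=(1+o(1))\lambda$. If $\lambda\to\infty$, then whp $Z\ge\lambda/2$. If $t\to\infty$ and $\lambda\to\lambda_0\in(0,\infty)$, then $Z$ converges in distribution to $\mathrm{Po}(\lambda_0)$. The statements about copies also hold for $j=0$, with $p_0:=1$.
\end{lem}

\subsection{Homology and cocycles}
Let $\cX_\tau$ be obtained from $\cG_\tau$ by adding all non-empty sets of at most $j+1$ vertices. The two complexes have the same $j$-boundaries. Moreover, a chain with a non-zero multiple supported in $\cG_\tau$ is itself supported in $\cG_\tau$. Hence
\begin{equation}\label{eq:X}
H_j(\cG_\tau)\subseteq H_j(\cX_\tau),\quad\text{and the two groups have the same torsion.}
\end{equation}
For a chain $z$ avoiding a vertex $u$, we write $u*z$ for its cone, so that $\partial(u*z)=z-u*\partial z$.

We regard $j$-cochains as cochains of the full simplex on $[n]$ and compute the coboundary operator $\delta$ there. The support of a cochain is the family of sets on which it is non-zero. A $j$-cochain $f$ is a \emph{cocycle at time $\tau$} if it is a cocycle of $\cX_\tau$, that is, if no edge contains a member of $\supp\delta f$. Cocycles take values in $\QQ/\ZZ$ unless we call them integer cocycles.

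For a copy $M=(K,C)$, order $C$ and let $F_M$ be the integer cochain with value $1$ on each petal $[C,v]$ and value $0$ on all other $j$-simplices. A $(j+1)$-simplex that contains a petal has the form $C\cup\{v,v'\}\subseteq K$, and its two petals occur in its boundary with opposite signs. So $F_M$ is an integer cocycle, and every cocycle supported on the petals equals $\theta F_M$ for some $\theta\in\QQ/\ZZ$. Note also that $K$ is an edge, and that two copies with a common petal have the same set $K$.

\begin{definition}
A non-zero cocycle $f$ is \emph{primitive} if it is not a sum of a coboundary and of cocycles whose supports are smaller than $\supp f$. It is \emph{rigid} if it is primitive and no non-zero integer cocycle is supported within $\supp f$.
\end{definition}

If $F\ne0$ is an integer cocycle supported within $\supp f$, then we can cancel one value of $f$, because $\QQ/\ZZ$ is divisible. That is,
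\begin{equation}\label{eq:cancel}
\supp(f-\theta F)\subsetneq\supp f\qquad\text{for some }\theta\in\QQ/\ZZ .
\end{equation}

\begin{lem}\label{lem:detect}
For every non-zero $z\in H_j(\cX_\tau)$ there is a primitive cocycle $f$ with $f(z)\neq0$. If $z$ has finite order, then $f$ can be chosen rigid.
\end{lem}

\begin{proof}
Some homomorphism $H_j(\cX_\tau)\to\QQ/\ZZ$ is non-zero on $z$, and by the universal coefficient theorem it is given by a cocycle. Among the cocycles with $f(z)\ne0$, one with smallest support is primitive. If $z$ has finite order, then every integer cocycle vanishes on $z$. In that case~\eqref{eq:cancel} would contradict minimality, so $f$ is rigid.
\end{proof}

\section{Hitting Time and Rank Theorems: proofs of Theorems~\ref{thm:main} and~\ref{thm:rank}}\label{sec:main}

\subsection{Hitting time and subcritical case}
The first two lemmas supply an obstruction at every time before $\tau_j^*$.

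\begin{lem}\label{lem:hitting}
If $\omega\to\infty$, then whp $|\tau_j^*-\tau_0|\le\omega$ and $X(\tau)>0$ for all $\tau\in[\tau^-,\tau_j^*)$.
\end{lem}

\begin{lem}\label{lem:sub}
Whp, for every $\tau\le\tau^-$ there is an $i\in\{0,\dots,j\}$ such that $\tilde H_i(\cG_\tau)$ is infinite.
\end{lem}

\subsection{Supercritical case}
The third lemma says that from time $\eta\tau_0$ on, the copies account for all of $H_j$.

\begin{lem}\label{lem:super}
Fix $\eta>\frac{d-j+1}{d-j+2}$. Whp, for all $\tau\ge\eta\tau_0$, no two copies share a petal, and for every non-zero $z\in H_j(\cG_\tau)$ there is a copy $M$ with $F_M(z)\ne0$.
\end{lem}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rank}}
We may assume that $\eta<1$ and $\omega=o(\log n)$. Suppose that the conclusions of the three lemmas hold, as well as those of Lemma~\ref{lem:cone} with $h=A$. By~\eqref{eq:tau0} we have $\tau^-<\eta\tau_0<\tau_j^*$. Theorem~\ref{thm:main}\ref{main:a} is part of Lemma~\ref{lem:hitting}.

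Let $\tau\ge\tau^-$, and let $M=(K,C)$ be a copy with a petal $P$. Take the vertex $u$ given by Lemma~\ref{lem:cone}\ref{cone:a} for $V=K$. Then $z_M:=\partial(u*P)$ is a cycle of $\cG_\tau$, and none of its simplices other than $P$ is a petal of any copy. Hence $F_M(z_M)=\pm1$, and $H_j(\cG_\tau)$ is infinite. Together with Lemmas~\ref{lem:hitting} and~\ref{lem:sub}, this proves Theorem~\ref{thm:main}\ref{main:b}.

For $\tau\ge\eta\tau_0$, the homomorphism
\[
H_j(\cG_\tau)\to\ZZ^{X(\tau)},\qquad z\mapsto(F_M(z))_M,
\]
is injective by Lemma~\ref{lem:super}. Since no two copies share a petal, it sends the cycles $z_M$ to the standard basis vectors up to sign. So it is an isomorphism. If $\tau\ge1$ and $\mu(\tau)\to\lambda\in(0,\infty)$, then $\tau=\tau_0+O(1)$ by~\eqref{eq:mu}, and Lemma~\ref{lem:moments} with $r=t=\tau$ gives the Poisson limit. This proves Theorem~\ref{thm:rank}.

The process is a right-continuous step function, so $X(\tau)=0$ and hence $H_j(\cG_\tau)=0$ for every $\tau\ge\tau_j^*$. By Lemma~\ref{lem:cone}\ref{cone:a}, the $(j-1)$-skeleton is then complete, so $\tilde H_i(\cG_\tau)=0$ for $i\le j-2$. The reduced $(j-1)$-cycles are generated by the boundaries $\partial P$ of $(j+1)$-sets, and each of these bounds a cone $u*\partial P$ in $\cG_\tau$. Thus $\tilde H_{j-1}(\cG_\tau)=0$ as well.

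Finally, let $j\ge2$. The $1$-skeleton is complete, and the boundary of every triangle is null-homotopic: it bounds a simplex if $j\ge3$, and a cone if $j=2$. So $\cG_\tau$ is simply connected, and the Hurewicz theorem completes the proof of Theorem~\ref{thm:main}\ref{main:c}.\qed

\section{Determining the hitting time: proof of Lemma~\ref{lem:hitting}}\label{sec:hitting}
We may assume that $\omega=o(\log n)$. Define $\tau'\ge1$ by $\mu(\tau')=\sqrt{\log n}$. By~\eqref{eq:mu}, we have $\tau_0-\log\log n\le\tau'\le\tau_0$. Since $p_k(\tau^-)\ge(\tau^-/\tau')\,p_k(\tau')$, Lemma~\ref{lem:moments} applies to $[\tau^-,\tau']$ with $\lambda=\Omega(\sqrt{\log n})$. So whp some copy exists throughout this interval.

Next we show that whp no copy is created after $\tau'$. A copy $(K,C)$ exists from the birth of $K$ until it is destroyed. Suppose that $K$ is born in $(t,t+1]$, where $t\in\{\tau',\tau'+1,\dots\}$. By Lemma~\ref{lem:cone}\ref{cone:b} we need only consider $t\le\tau^+$. This birth has probability at most $p_k(t)/t$. In addition, at time $t$ every edge containing a petal must be a subset of $K$. By Lemma~\ref{lem:avoid} and~\eqref{eq:mu}, the expected number of such copies is at most
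\[
(1+o(1))\sum_t\frac{\mu(t)}t=O\Big(\frac{\mu(\tau')}{\tau'}\Big)=o(1).
\]
Thus whp $X$ is non-increasing on $[\tau',\infty)$, and therefore positive on $[\tau^-,\tau_j^*)$.

By~\eqref{eq:mu}, $\mu(\tau_0-\omega)\to\infty$ and $\mu(\tau_0+\omega)\to0$. Lemma~\ref{lem:moments} shows that whp $X(\tau_0-\omega)>0$ and $X(\tau_0+\omega)=0$. With the monotonicity of $X$, this gives $|\tau_j^*-\tau_0|\le\omega$.\qed

\section{Subcritical case: proof of Lemma~\ref{lem:sub}}\label{sec:sub}
We compare dimensions. For $0\le i\le j$, an \emph{$i$-copy} is a copy of $M_{i,k}$ for some $i\le k\le d$. Each set $K$ carries at most $A$ of them, and the cocycles $F_M$ belonging to different sets $K$ have disjoint supports. The reduced rational $i$-coboundaries form a space of dimension at most $\binom ni$. So $\tilde H_i(\cG_\tau)$ is infinite whenever there are more than $An^i$ many $i$-copies.

Put
\[
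\alpha_i:=\sum_{k>i}\binom{n-i-1}{k-i}\bar p_k,\qquad a_i:=\frac1{\alpha_i},\qquad b_i:=\frac{\tau^-}{\alpha_i}.
\]
Then $\alpha_j=1$ and $\alpha_{i-1}=\Omega(n\alpha_i)$, so $b_0<a_1<b_1<\dots<a_j<b_j=\tau^-$. After time is multiplied by $\alpha_i$, Lemma~\ref{lem:moments} applies to the $i$-copies that exist throughout an interval $[r,t]$ with $t\le b_i$. Its parameter is
\[
\lambda=\Theta\Big(\sum_{k=i}^dn^{k+1}p_k(r)\,e^{-(k-i+1)\alpha_it}\Big).
\]
We use three kinds of interval.
\begin{itemize}
\item For $i=0$ and $[0,b_0]$, we have $\lambda=n^{1-1/(2d)}$.
\item For $i\ge1$ and $[b_{i-1},a_i]$, we have $p_k(r)=r\bar p_k$ for all $k\ge i$. Hence $\lambda=\Omega(n^i\alpha_{i-1}b_{i-1})=\Omega(n^i\log n)$.
\item For $i\ge1$ and $[a_i,b_i]$, the terms with $k>i$ give $\lambda=\Omega(n^{i+1}e^{-d\tau^-})=\Omega(n^{i+1/2})$.
\end{itemize}
In each case, whp more than $An^i$ many $i$-copies exist throughout the interval. These $2j+1$ intervals cover $[0,\tau^-]$.\qed

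\section{Critical and supercritical cases: proof of Lemma~\ref{lem:super}}\label{sec:super}
We first record the deterministic properties of primitive cocycles. Part~\ref{prim:a} is the inequality of Meshulam and Wallach~\cite{MW}, and the other parts follow the treatment of minimal supports in~\cite{CDKS}. For a cocycle $f$, let $\cT(f)$ be the family of large edges that contain a member of $\supp f$.

\begin{lem}\label{lem:prim}
Let $f$ be primitive, with support $S$ of size $s$.
\begin{enumerate}
\item\label{prim:a} $|\supp\delta f|\ge ns/(j+2)$.
\item\label{prim:b} The graph on $S$ that joins two sets if they lie in a common edge is connected.
\item\label{prim:c} $|\cT(f)|\le2^s$. If $\cT(f)$ is non-empty, then it is connected and every member of $S$ is private to it.
\item\label{prim:d} If $K\in\cT(f)$ has $k+1$ vertices, then $s\ge k-j+2$, or $f=\theta F_M$ for a copy $M=(K,C)$ and some $\theta\in\QQ/\ZZ$.
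\end{enumerate}
\end{lem}

\begin{proof}
\ref{prim:a} For a vertex $v$, put $f_v(\rho):=f([v,\rho])$ if $v\notin\rho$, and $f_v(\rho):=0$ otherwise. The cocycle $f-\delta f_v$ takes the value $(\delta f)([v,\sigma])$ on $\sigma$ if $v\notin\sigma$, and the value $0$ otherwise. By primitivity its support has size at least $s$. Summing over $v$ gives $ns\le(j+2)|\supp\delta f|$.

\ref{prim:b} The restrictions of $f$ to the components of this graph are cocycles whose sum is $f$.

\ref{prim:c} and \ref{prim:d} Let $K\in\cT(f)$ contain $\sigma\in S$. For each $v\in K\setminus\sigma$, the cocycle condition on $\sigma\cup\{v\}$ gives a set $\sigma_v\in S$ with $v\in\sigma_v\subset\sigma\cup\{v\}$. So $K$ is a union of members of $S$. Together with~\ref{prim:b}, this proves~\ref{prim:c}.

The sets $\sigma$ and $\sigma_v$ are $k-j+1$ distinct members of $S$. Suppose that there are no others. For $v'\ne v$, the simplex $\sigma_v\cup\{v'\}$ contains a second member of $S$, which can only be $\sigma_{v'}$. Hence $C:=\sigma\cap\sigma_v$ does not depend on $v$, and $S$ is the set of petals of $(K,C)$. Every member of $\cT(f)$ is a union of petals and so lies in $K$. Thus $(K,C)$ is a copy, and~\ref{prim:d} follows.
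\end{proof}

The next lemma is our main estimate. The family $\cT_0$ in it will be needed in Section~\ref{sec:torsion}; the empty family has weight $1$.

\begin{lem}\label{lem:key}
There is an integer $c_0=c_0(d)$ with the following property. Let $c_0\le t\le\tau^+$ and $s\ge1$, let $\sigma$ be a $(j+1)$-set, and let $\cT_0$ be a family of at most $s$ large sets. The probability that, at some time in $[t,t+1]$, all members of $\cT_0$ are edges and some primitive cocycle has a support of size $s$ containing $\sigma$ is at most
\[
w(\cT_0)\,e^{-\beta st}.
\]
\end{lem}

\begin{proof}
Let $S$ be a family of $s$ many $(j+1)$-sets and $\cR$ a family of $(j+2)$-sets. Write $D(\cR,S)$ for the submatrix of $\delta$ with rows $\cR$ and columns $S$. Whenever its rows are linearly independent, we define a list of cochains supported within $S$. The list does not depend on the random process.
\begin{itemize}
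\item If $|\cR|=s$, the list is the kernel of $D(\cR,S)$ over $\QQ/\ZZ$. It has $|\det D(\cR,S)|$ elements, which is at most $(j+2)^{s/2}$ by Hadamard's inequality.
\item If $|\cR|<s$, the list consists of one fixed non-zero integer vector in the kernel of $D(\cR,S)$.
\end{itemize}

Suppose that the event occurs at time $\tau$, with a primitive cocycle $f$ of support $S$. Among the rows indexed by the $(j+1)$-simplices of $\cG_\tau$, restricted to the columns $S$, choose a basis $\cR$ of their rational span. We claim that the list of $(\cR,S)$ contains a cochain $g$ such that
\begin{equation}\label{eq:g}
|\supp\delta g|\ge\frac{ns}{j+2}
\end{equation}
and no edge at time $\tau$ contains a member of $\supp\delta g$. If $|\cR|=s$, take $g=f$ and use Lemma~\ref{lem:prim}\ref{prim:a}. Otherwise the listed vector $g$ is an integer cocycle, because $\cR$ spans all the rows. By~\eqref{eq:cancel}, some $f-\theta g$ has support smaller than $S$. Since $f$ is primitive, $\theta g$ must have support $S$ and be primitive. Now~\eqref{eq:g} follows from Lemma~\ref{lem:prim}\ref{prim:a}, as $\supp\delta(\theta g)\subseteq\supp\delta g$.

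Choose at most $s-1$ edges that realise a spanning tree of the graph in Lemma~\ref{lem:prim}\ref{prim:b}, and one edge containing each member of $\cR$. Each member of $\cR$ contains a member of $S$. Hence the family $\cU$ of chosen edges outside $\cT_0$ is attached to $\cT_0\cup\{\sigma\}$, and $|\cU|\le2s$. We take a union bound over the \emph{certificates} $(\cU,S,\cR,g)$.

All members of $\cR$ and of $S\setminus\{\sigma\}$ are subsets of members of $\cT_0\cup\cU$, and there are at most $3As$ such subsets. So for given $\cU$ there are at most $2^{3As}(j+2)^{s/2}$ certificates.

Call a large set \emph{forbidden} if it contains a member of $\supp\delta g$. By~\eqref{eq:g}, double counting and~\eqref{eq:norm}, the weights of the forbidden sets sum to at least
\[
\frac{ns}{j+2}\sum_{k>j}\frac{\bar p_k}A\binom{n-j-2}{k-j-1}
\ \ge\ \frac s{(j+2)A}\sum_{k>j}\bar p_k\binom{n-j-1}{k-j}=2\beta s .
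\]
Only certificates in which no member of $\cT_0\cup\cU$ is forbidden can arise. For such a certificate, the members of $\cT_0\cup\cU$ are born by time $t+1$, and no forbidden set is born by time $t$. By independence, this has probability at most $(t+1)^{3s}w(\cT_0)w(\cU)e^{-2\beta st}$. Summing over $\cU$ by Lemma~\ref{lem:attach}, we obtain the bound
\[
w(\cT_0)\big(C_d\,(t+1)^3e^{-2\beta t}\big)^s
\]
for a constant $C_d$. The lemma follows when $c_0$ is large enough.
\end{proof}

\begin{cor}\label{cor:local}
Whp, for all $\tau\ge c_0$, every primitive cocycle has support of size less than $\tau^+/\lfloor\tau\rfloor$. In particular there is a constant $L=L(d)$ such that whp these supports have size at most $L$ for all $\tau\ge\tau^-$, and whp $H_j(\cX_\tau)=0$ for all $\tau\ge\tau^+$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:key} with $\cT_0=\emptyset$, and sum over $\sigma$, over the integers $t\in[c_0,\tau^+]$ and over $s\ge\tau^+/t$. The total is $O(\tau^+n^{j+1}e^{-\beta\tau^+})=o(1)$. So whp the bound holds up to time $\tau^+$, at which there is no primitive cocycle at all. Then $H_j(\cX_{\tau^+})=0$ by Lemma~\ref{lem:detect}. This persists because the $j$-skeleton is complete, and so all later cocycles are coboundaries.
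\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
By Corollary~\ref{cor:local} and Lemma~\ref{lem:cone}\ref{cone:b}, we may assume that $\tau\le\tau^+$ and that all primitive cocycles have supports of size at most $L$. Put $L':=\max\{2^L,A\}$.

Let $j<k\le d$. Since $\mu(\tau_0)=1$, the weights of all $(k+1)$-sets sum to at most $e^{(k-j+1)\tau_0}$. Call a connected family of at most $L'$ large edges \emph{bad} if, for some $k$, it has a member of size $k+1$ and at least $k-j+2$ private sets. We sum Lemma~\ref{lem:private} over $t=\eta\tau_0,\eta\tau_0+1,\dots$. The probability of a bad family at some time in $[\eta\tau_0,\tau^+]$ is
\[
O\Big((\log n)^{L'}\sum_{k=j+1}^de^{((k-j+1)-\eta(k-j+2))\tau_0}\Big)=o(1),
\]
by the choice of $\eta$ and~\eqref{eq:tau0}. Assume that there is no bad family.

Two copies with a common petal would have the same set $K$, of size $k+1\ge j+2$, and at least $k-j+2$ petals between them. The large edges inside $K$ would then form a bad family.

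Let $z\in H_j(\cG_\tau)$ be non-zero. By~\eqref{eq:X} and Lemma~\ref{lem:detect}, some primitive cocycle $f$ has $f(z)\ne0$. If $\cT(f)\neq\emptyset$, then $f=\theta F_M$ for a copy $M$ by Lemma~\ref{lem:prim}, since $\cT(f)$ is not bad. If $\cT(f)=\emptyset$, then $f$ is supported on a single set. This set belongs to $\cG_\tau$ because $f(z)\ne0$, so it gives a copy $M$ of $M_{j,j}$, and again $f=\theta F_M$. In both cases $F_M(z)\ne0$.
\end{proof}

\section{Torsion Theorem: proof of Theorem~\ref{thm:torsion}}\label{sec:torsion}
In this section $j=d-1$. The large sets are the $(d+1)$-sets, each of weight $1/(n-d)$, and $\cX_\tau$ is the Linial--Meshulam complex. By~\eqref{eq:X}, it suffices to study the torsion of $H_{d-1}(\cX_\tau)$.

Let $b$ be a band as in Definition~\ref{def:band}, with vertex set $V(b)$, and fix an order on $Q$. Let $f_b$ be the cochain with value $\frac12\in\QQ/\ZZ$ on the inner faces and $0$ elsewhere. Each cell contains two inner faces, so $f_b$ is a cocycle whenever $b$ is bare. Put $x_b:=\sum_i[v_i,v_{i+1},Q]$. Then
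\[
\partial\sum_i[v_{i-1},v_i,v_{i+1},Q]=2x_b+y_b ,
\]
where the chain $y_b$ is supported on outer faces. As $2x_b+y_b$ is a cycle, it equals $\partial(u*(2x_b+y_b))$ for every $u\notin V(b)$. Thus, if $b$ is bare,
\begin{equation}\label{eq:band}
2\,[\partial(u*x_b)]=-[\partial(u*y_b)]\ \text{ in }H_{d-1}(\cX_\tau),
\qquad f_b\big(\partial(u*x_b)\big)=\tfrac12 .
\end{equation}

\subsection{Minimal obstructions to freeness}
A \emph{circuit} of length $m$ is a cyclic sequence of distinct $d$-sets $\sigma_1,\dots,\sigma_m$ such that its \emph{cells} $K_i:=\sigma_{i-1}\cup\sigma_i$ are distinct $(d+1)$-sets. Orient all these sets, and write $[K:\sigma]=\pm1$ for the incidence numbers. The circuit is \emph{twisted} if
\[
\sum_{i=1}^m\big([K_i:\sigma_{i-1}]+[K_i:\sigma_i]\big)\equiv2\pmod4 .
\]
Reversing one orientation changes the sum by $0$ or $\pm4$, so the choice of orientations does not matter.

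\begin{lem}\label{lem:circuit}
For a twisted circuit of length $m$, put $Q:=\bigcap_i\sigma_i$ and $V:=\bigcup_i\sigma_i$. Then
\[
|Q|\le d-2,\qquad|V|\ge d+3,\qquad|V\setminus Q|\le m,
\]
and in particular $m\ge5$. The sum of $w(\{K_1,\dots,K_m\})$ over all twisted circuits of length $m$ is at most $d\,n^{d-2}(3d)^m$.
\end{lem}

\begin{proof}
If $|Q|=d-1$, orient each $\sigma_i$ as $[Q,v_i]$. Then every summand above is $0$. If $|V|\le d+2$, orient the cells as in the boundary of a $(d+2)$-set containing $V$. Then $[K_i:\sigma_i]+[K_{i+1}:\sigma_i]=0$ for all $i$. In neither case is the circuit twisted.

Every vertex of $V\setminus Q$ is the unique element of $\sigma_i\setminus\sigma_{i-1}$ for some $i$, which gives the third inequality. To specify the circuit, choose $Q$ in at most $dn^{d-2}$ ways and these $m$ entering vertices in at most $n^m$ ways. Then choose $\sigma_1\setminus Q$ among the entering vertices, and choose the vertex that leaves at each step. This gives at most $dn^{d-2}(2dn)^m$ circuits, each of weight $(n-d)^{-m}$.
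\end{proof}

We use the following theorem of Camion~\cite{Ca}. If a matrix with entries in $\{0,\pm1\}$ has a minor outside $\{0,\pm1\}$, then it has a square submatrix in which every row and every column has an even number of non-zero entries, and whose entries sum to $2$ modulo $4$.

\begin{lem}\label{lem:rigid}
The support of a rigid cocycle $f$ contains a twisted circuit whose cells are edges. If $|\supp f|\le5$, then $f=f_b$ for a bare band $b$.
\end{lem}

\begin{proof}
Let $S:=\supp f$. By rigidity, the submatrix of $\delta$ with columns $S$ and with rows indexed by the large edges has rank $|S|$. A non-singular $|S|\times|S|$ submatrix of it has the non-zero vector $f$ in its kernel over $\QQ/\ZZ$, so its determinant is not $\pm1$. Let $D$ be the submatrix given by Camion's theorem. The bipartite graph of its non-zero entries has even degrees and so decomposes into cycles. The entries on each cycle have an even sum, so on some cycle they sum to $2$ modulo $4$. This cycle is the required twisted circuit.

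Now let $|S|\le5$. Suppose that a row $K$ of $D$ has four non-zero entries, in columns $\rho_1,\dots,\rho_4$. Each $\rho_i$ lies in a second row $K'$ of $D$, and $K'\cap K=\rho_i$. By parity, $K'$ contains a fifth column $\rho_5\not\subset K$. Then $\rho_5\cap K$ is a $(d-1)$-set contained in all of $\rho_1,\dots,\rho_4$. This is impossible, since it lies in only two $d$-subsets of $K$. Hence every row of $D$ has zero or two non-zero entries. In particular, each cell $K_i$ of our circuit contains no member of the circuit other than $\sigma_{i-1}$ and $\sigma_i$.

By Lemma~\ref{lem:circuit}, the circuit has length $5$ and equals $S$, and the sets $\sigma_i\setminus Q$ are five pairs on five vertices. Suppose that one of these vertices, $v$, lies in $\sigma_i$ only. Then $\rho:=\sigma_i\setminus\{v\}$ lies in $\sigma_{i-1}$ and $\sigma_{i+1}$. The $(d+1)$-set $\sigma_{i-1}\cup\sigma_{i+1}$ is not a cell, by the previous paragraph, so deleting $\sigma_i$ leaves a circuit of length $4$. Orienting $\sigma_{i-1},\sigma_i,\sigma_{i+1}$ in the form $[\rho,\cdot\,]$ shows that this circuit is still twisted, contrary to Lemma~\ref{lem:circuit}.

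So each of the five vertices lies in exactly two pairs, and the pairs form a $5$-cycle. Thus $S$ is the set of inner faces of a band $b$ whose cells are edges. An edge containing an inner face contains two of them, by the cocycle condition, and is therefore a cell. Hence $b$ is bare. Finally, the cocycle condition gives $f([v_i,v_{i+1},Q])=-f([v_{i-1},v_i,Q])$ for all $i$. As $5$ is odd, all these values equal $\frac12$.
\end{proof}

\begin{lem}\label{lem:six}
There are constants $c_1,L_1$ such that for $c_1\le t\le\tau^+$, the probability that a rigid cocycle with support of size at least $6$ exists at some time in $[t,t+1]$ is $O(n^{d-2}t^{L_1}e^{-6t})$.
\end{lem}

\begin{proof}
Put $s_0:=12/\beta$ and $L_1:=2^{s_0}$. If a rigid cocycle $f$ has $6\le|\supp f|\le s_0$, then $\cT(f)$ is a connected family of at most $L_1$ edges with at least six private sets. It contains the cells of a twisted circuit of length at most $s_0$. Lemmas~\ref{lem:private} and~\ref{lem:circuit} give the bound in this case.

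For supports of size $s>s_0$, we sum Lemma~\ref{lem:key} over the twisted circuits of length at most $s$, taking $\sigma=\sigma_1$ and letting $\cT_0$ be the family of cells. If $c_1$ is large enough, the result is at most
\[
\sum_{s>s_0}s\,d\,n^{d-2}(3d)^se^{-\beta st}\le d\,n^{d-2}\sum_{s>s_0}e^{-\beta st/2}=O(n^{d-2}e^{-6t}).\qedhere
\]
\end{proof}

\subsection{Finding torsion}
We need the following theorem of Linial and Peled~\cite[Theorem~1.4]{LP}. For every $a>c_d^*$, the proportion of $(d+1)$-sets $K$ for which $\partial K$ is a real boundary in $Y_d(n,a/n)$ converges in probability to a constant $\psi(a)>0$. (They exclude the simplices of the complex itself, which form a vanishing proportion.) Note that $\partial K$ is a real boundary if and only if its integer homology class has finite order.

\begin{lem}\label{lem:finding}
Fix $c>c_d^*$, let $c\le t\le\tau^+$, and put $\lambda:=n^{d-2}e^{-5t}$. With probability at least $(1+o(1)+O(1/\lambda))^{-1}$, the group $H_{d-1}(\cX_\tau)$ has an element of order $2$ for every $\tau\in[c,t]$.
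\end{lem}

\begin{proof}
The function $\psi$ is non-decreasing, so we can fix a point $a\in(c_d^*,c)$ at which it is continuous. Let $E_K$ be the event that $\partial K$ has finite order in $H_{d-1}(\cX_a)$. This event is increasing in the set of edges at time $a$. By monotonicity and the choice of $a$, the proportion of sets $K$ for which $E_K$ holds converges in probability to $\psi(a)$. The same is true in the subcomplex induced on any given $n-3$ vertices. By symmetry,
\begin{equation}\label{eq:shadow}
\PP(E_K)=\psi(a)+o(1),\qquad\Cov(\mathbf 1_{E_K},\mathbf 1_{E_{K'}})=o(1)\quad\text{if }K\cap K'=\emptyset .
\end{equation}

For a band $b$ and a vertex $u\notin V(b)$, let $G_{b,u}$ be the event that $E_{\rho\cup\{u\}}$ holds for all outer faces $\rho$ of $b$. Its probability $\gamma$ does not depend on $(b,u)$, and $\gamma\ge\psi(a)^{5d}-o(1)$ by the Harris inequality~\cite{Ha}. Let $I_b$ be the event that the five cells of $b$ are born in $(a,c]$, and that no other large set containing an inner face is born by time $t$.

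If $I_b$ and $G_{b,u}$ both hold, then for every $\tau\in[c,t]$ the band is bare and $\partial(u*y_b)$ has finite order. By~\eqref{eq:band}, the class of $\partial(u*x_b)$ then has finite even order. So it suffices to bound $\PP(Z>0)$, where $Z$ counts the pairs $(b,u)$ for which both events hold. By Lemma~\ref{lem:avoid}, $\Lambda:=\sum_b\PP(I_b)=\Theta(\lambda)$.

\emph{First moment.} For an outer face $\rho$, let $E^-_\rho$ be the event that $\partial(u*\rho)$ has finite order in the homology of the subcomplex of $\cX_a$ induced on $[n]\setminus(V(b)\setminus\rho)$. This event is contained in $E_{\rho\cup\{u\}}$, and both have probability $\psi(a)+o(1)$. Hence $\PP(\bigcap_\rho E_\rho^-)=\gamma-o(1)$. None of these vertex sets contains an inner face, so $\bigcap_\rho E^-_\rho$ is independent of $I_b$. It follows that
\[
\EE Z\ge(1-o(1))\gamma n\Lambda .
\]

\emph{Second moment.} First let $V(b)\cup\{u\}$ and $V(b')\cup\{u'\}$ be disjoint. We use a standard covariance bound for increasing events (cf.~\cite{CMN}). Let $J$ be the indicator of $G_{b,u}$, and let $\Sigma$ count the outer faces $\rho$ of $b$ for which $E_{\rho\cup\{u\}}$ holds. Define $J',\Sigma'$ in the same way for $(b',u')$. The functions $J'$, $\Sigma$, $\Sigma-J$ and $\Sigma'-J'$ are increasing, so the Harris inequality and~\eqref{eq:shadow} give
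\[
\Cov(J,J')\le\Cov(\Sigma,J')\le\Cov(\Sigma,\Sigma')=o(1).
\]
The only effect on $\cX_a$ of conditioning on $I_b\cap I_{b'}$ is that a fixed family of sets is absent. Thus
\[
\PP(G_{b,u}\cap G_{b',u'}\mid I_b\cap I_{b'})\le\PP(G_{b,u}\cap G_{b',u'})\le\gamma^2+o(1).
\]

Two bare bands without a common cell have no common inner face. So whenever $b$ and $b'$ have no common cell, $\PP(I_b\cap I_{b'})\le(1+o(1))\PP(I_b)\PP(I_{b'})$ by Lemma~\ref{lem:avoid}. Hence the disjoint pairs contribute at most $(1+o(1))(\gamma n\Lambda)^2$ to $\EE Z^2$. The other pairs without a common cell form a proportion $O(1/n)$ of all pairs and contribute $O(n\Lambda^2)$.

Finally, given $I_b$, the expected number of bands that share a cell with $b$ and whose cells are all born by time $c$ is $O(1)$, by Lemma~\ref{lem:attach}. So the pairs with a common cell contribute $O(n^2\Lambda)$. The lemma follows from $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$.
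\end{proof}

\subsection{Proof of Theorem~\ref{thm:torsion}}
By Corollary~\ref{cor:local} and Lemma~\ref{lem:cone}\ref{cone:b}, whp there is neither torsion nor a bare band from time $\tau^+$ on. We therefore consider only $\tau\le\tau^+$.

\smallskip\noindent\ref{tor:c}
The first statement is Lemma~\ref{lem:finding} with $t=c$. By Lemmas~\ref{lem:detect} and~\ref{lem:rigid}, torsion requires a bare band or a rigid cocycle with support of size at least $6$. By Lemmas~\ref{lem:private} and~\ref{lem:six}, one of these occurs during $[t,t+1]$ with probability $O(t^5e^{-5t}+t^{L_1}e^{-6t})$. The sum over $t=\omega,\omega+1,\dots$ is $o(1)$.

\smallskip\noindent\ref{tor:b}
Since $d\ge3$, we have $\kappa\log n\ge\tau^-$. Also $n^{d-2}e^{-6t}\le n^{-\Omega(1)}$ for $t\ge\kappa\log n$. So whp the following hold for all $\tau\in[\kappa\log n,\tau^+]$.
\begin{itemize}
\item Every primitive cocycle has support of size at most $L$ (Corollary~\ref{cor:local}).
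\item Every rigid cocycle is $f_b$ for a bare band $b$ (Lemmas~\ref{lem:rigid} and~\ref{lem:six}).
\item No connected family of at most $2^L+10$ large edges that contains the cells of a band has six private sets (Lemma~\ref{lem:private}, with $W=O(n^{d-2})$).
\end{itemize}
By the second property and Lemma~\ref{lem:detect}, the map $z\mapsto(f_b(z))_b$ embeds the torsion subgroup in $(\frac12\ZZ/\ZZ)^{B(\tau)}$. We show that it is onto.

Let $b$ be bare. No other bare band shares an inner face with $b$, since their cells would together violate the third property. No outer face of $b$ lies in the support of a primitive cocycle $f$, since $\cT(f)$ and the cells of $b$ would violate it too.

Take $u$ from Lemma~\ref{lem:cone}\ref{cone:a} with $V=V(b)$ and $h=2^L$. The sets $\rho\cup\{u\}$, for $(d-1)$-subsets $\rho$ of $V(b)$, lie in more than $2^L$ large edges. So they are neither in the support of a primitive cocycle nor inner faces of a bare band. Thus every primitive cocycle vanishes on $\partial(u*y_b)$, which is a boundary by Lemma~\ref{lem:detect}. By~\eqref{eq:band}, the class of $\partial(u*x_b)$ has order $2$, and its image is non-zero precisely in coordinate $b$. This proves surjectivity.

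The Poisson limit is Lemma~\ref{lem:moments} with $r=t=\tau$.

\smallskip\noindent\ref{tor:a}
Put
\[
t_1:=\frac{2(d-2)}{11}\log n,\qquad t_2:=\frac{d-2}5\log n+\frac9{10}\log\log n .
\]
Lemma~\ref{lem:finding} applies to $t=t_1$ with $\lambda=n^{(d-2)/11}$, so whp there is an element of order $2$ throughout $[c,t_1]$. By~\ref{tor:b} with $\kappa=\frac{2(d-2)}{11}$, it remains to show that whp $t_1<\tau^\dagger$ and $B(\tau)>0$ on $[t_1,\tau^\dagger)$.

Lemma~\ref{lem:moments} applies to $[t_1,t_2]$ with $\lambda=\Theta(\sqrt{\log n})$, so whp some band is bare throughout this interval. A band can become bare only when its last cell is born. By Lemma~\ref{lem:avoid}, the expected number of bands that become bare in $(t,t+1]$ is
\[
O\big(n^{d-2}((t+1)^5-t^5)e^{-5t}\big).
\]
The sum over $t=t_2,t_2+1,\dots$ is $O((\log n)^{-1/2})$. Hence whp $B$ is non-increasing after $t_2$, and so it stays positive until $\tau^\dagger$.\qed

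\section{Concluding remarks}\label{sec:remarks}

\subsection{Torsion at constant density}
We have said nothing about $c\le c_d^*$. In particular, our results do not address the subcritical half of the conjecture of {\L}uczak and Peled, or the torsion burst. For constant $c>c_d^*$ we have not determined the torsion subgroup either. The expected number of bare bands is asymptotic to $n^{d-2}c^5e^{-5c}/(10\,(d-2)!)$. For $d=2$ and $c>c_2^*$ this is below $2\cdot10^{-5}$, so bands are easily missed in experiments.

\subsection{Higher codimension}
For $j<d-1$, Theorem~\ref{thm:rank} shows that torsion disappears a constant factor before $\tau_j^*$, but we do not know the exact threshold. New configurations arise. For example, let $j=2$, and take a six-vertex projective plane inside an edge with six vertices. If the other ten triangles of this edge lie in no further large edge, then they support a non-zero cocycle of order $2$ and no non-zero integer cocycle. It would be interesting to identify the last obstruction to freeness as a function of the direction.

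\appendix

\section{Proofs of auxiliary results}\label{app}

\subsection{Proof of Lemma~\ref{lem:avoid}}
By~\eqref{eq:norm}, the weights of the large sets containing a given set of at least $j+2$ vertices sum to $O(1/n)$. So the weights of the sets in question sum to $|S|-O(1/n)$, and each is $O(1/n)$. The probability is
\[
\prod_K(1-tw(K))=\exp\big(-|S|t+O((t+t^2)/n)\big),
\]
as claimed.\qed

\subsection{Proof of Lemma~\ref{lem:attach}}
Explore $\cU$ by a breadth-first search starting from $\cA$. The numbers of sets discovered from each of the $a+m$ sets form a sequence of non-negative integers with sum $m$, and there are at most $2^{a+2m}$ such sequences. Given the sequence, each new set is adjacent to a specified earlier set. The weights of the large sets adjacent to a given set sum to at most $A$. So the total is at most $2^{a+2m}A^m$.\qed

\subsection{Proof of Lemma~\ref{lem:private}}
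By Lemma~\ref{lem:attach}, the weights of the possible families $\cT$ sum to $O(W)$. For each there are $O(1)$ choices of $m$ private sets. The members of $\cT$ must be born by time $t+1$, which has probability at most $(t+1)^Lw(\cT)$. Independently, no other large set containing one of the $m$ sets may be born by time $t$. Now apply Lemma~\ref{lem:avoid}.\qed

\subsection{Proof of Lemma~\ref{lem:cone}}
Fix $V$, put $m:=6d(d+4)$, and fix distinct vertices $u_1,\dots,u_m\notin V$. If none of them is suitable, then there are $j$-sets $\rho_i\subseteq V$ such that at most $hm$ large edges contain one of the $m$ distinct sets $\rho_i\cup\{u_i\}$. There are $O(1)$ choices for the $\rho_i$. For each choice, the number of such edges is a sum of independent indicators with mean $(1-o(1))m\tau^-$. By the Chernoff bound, it is at most $hm$ with probability at most $e^{-m\tau^-/3}=n^{-(d+4)}$. A union bound over $V$ proves~\ref{cone:a}. In the same way, \ref{cone:b} fails with probability at most $n^{j+1}e^{-\tau^+/3}=o(1)$.\qed

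\subsection{Proof of Lemma~\ref{lem:moments}}
A \emph{pattern} $\pi$ is a potential copy $(K,C)$ or a band, according to the case. Its \emph{cells} are the set $K$ or the five cells of the band, and $S_\pi$ is its family of petals or inner faces. The pattern is counted by $Z$ if and only if its cells are born by time $r$ and, at time $t$, every large edge containing a member of $S_\pi$ lies inside a cell.

Let $q_\pi$ be $e^{-|S_\pi|t}$ times the probability that the cells are born by time $r$. There are $12\binom n{d-2}\binom{n-d+2}5$ bands, so in both cases $\sum_\pi q_\pi=(1+o(1))\lambda$.

Fix $m\ge1$ and consider $m$-tuples of distinct patterns. By Lemma~\ref{lem:avoid}, a vertex-disjoint tuple occurs with probability $(1+o(1))\prod q_\pi$. Two patterns that occur together and have no common cell have disjoint families $S_\pi$. So the same expression is an upper bound for every tuple without common cells. Only a proportion $O(1/n)$ of the patterns of each size meets a given bounded vertex set. Hence the tuples without common cells contribute $(1+o(1))\lambda^m$ to the $m$-th factorial moment of $Z$.

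Split any other tuple into groups, namely the components under the relation of sharing a cell. If the tuple can occur, then different groups have disjoint families $\bigcup S_\pi$, so the bound from Lemma~\ref{lem:avoid} factorises over the groups. Consider a group of at least two patterns, with first member $\pi$. Distinct patterns with a common cell have distinct families $S_\pi$ of equal size, so the group has at least $|S_\pi|+1$ petals or inner faces. Its further cells are attached to those of $\pi$, and the cells determine the group up to $O(1)$ choices. By Lemma~\ref{lem:attach}, all such groups together contribute a factor $O(\lambda(1+t)^{5m}e^{-t})$. Therefore
\[
\EE\big[Z(Z-1)\cdots(Z-m+1)\big]=(1+o(1))\lambda^m+O\big((\lambda+\lambda^{m-1})(1+t)^{5m}e^{-t}\big),
\]
where the last term is absent for $m=1$.

The case $m=1$ gives the mean. The case $m=2$ gives $\operatorname{Var}Z=o(\lambda^2)+O(\lambda)$, so Chebyshev's inequality applies when $\lambda\to\infty$. If $t\to\infty$ and $\lambda\to\lambda_0$, then the factorial moments converge to $\lambda_0^m$, which gives the Poisson limit. Neither this argument nor those for Lemmas~\ref{lem:avoid} and~\ref{lem:attach} used that $j\ge1$.\qed

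\end{document}
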